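\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{setspace}
\usepackage[a4paper,top=33mm,bottom=27mm,left=20mm,right=20mm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\E}[1]{{\mathbb E}\left[#1\right]}
\newcommand{\p}[1]{\Pr\left(#1\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\expo}{{\rm e}}

\title{The rhythm threshold of graphs with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
A colouring of a graph is $k$-nonrepetitive if no path is coloured with $k$ identical blocks in a row. The rhythm threshold $t(\Delta)$ is the least number of colours with which, for some $k$, every graph of maximum degree at most $\Delta$ has a $k$-nonrepetitive vertex colouring. Alon and Grytczuk proved that $(\Delta+1)/2\leq t(\Delta)\leq\Delta+1$. We show that $t(\Delta)=\Delta$ for every $\Delta\geq2$, and that the same holds for edge colourings and for list colourings. The lower bound applies to every graph of average degree at least $\Delta$ and large enough girth.
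\end{abstract}

\section{Introduction}

\noindent Let $k\geq2$. A \textit{$k$-repetition} is a sequence made of $k$ consecutive copies of the same nonempty block. A vertex colouring of a graph $G$, not necessarily proper, is \textit{$k$-nonrepetitive} if there is no path whose sequence of colours is a $k$-repetition. We write $\pi_k(G)$ for the least number of colours in such a colouring, and $\pi'_k(G)$ for the corresponding number when the edges are coloured instead of the vertices. Thue~\cite{thue} proved that every path $P$ has $\pi_2(P)\leq3$ and $\pi_3(P)\leq2$. General graphs were first studied by Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{aghr} for $k=2$, and by Alon and Grytczuk~\cite{ag} for larger $k$ (see~\cite{grytczuk,wood} for surveys).

This paper is about the number of colours that is needed when $k$ may be as large as we wish. Following~\cite{ag}, the \textit{rhythm threshold} of a class of graphs is the least $t$ for which there exists a $k$ such that $\pi_k(G)\leq t$ for all graphs $G$ in the class. Let $t(\Delta)$ be the rhythm threshold of the graphs with maximum degree at most $\Delta$. A theorem of Currie and Fitzpatrick~\cite{cf} on circular words gives $t(2)=2$. Alon and Grytczuk~\cite{ag} showed that
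\begin{equation}\label{eq:old}
\frac{\Delta+1}{2}\leq t(\Delta)\leq\Delta+1\;,
\end{equation}
and left the value of $t(\Delta)$ open. To the best of our knowledge, the factor of two in~\eqref{eq:old} has not been reduced since, and $t(\Delta)$ has not been determined for any $\Delta\geq3$.

More is known when $k$ is fixed and $\Delta$ grows. In that regime the largest value of $\pi_k(G)$ is $\Delta^{k/(k-1)+o(1)}$~\cite{ag,aghr}. For $k=2$, Dujmovi\'c, Joret, Kozik and Wood~\cite{djkw} obtained the upper bound $(1+o(1))\Delta^2$ by entropy compression. Rosenfeld~\cite{rosenfeld} gave a short counting proof of it, which Wanless and Wood~\cite{ww} turned into a general method. Alon and Grytczuk also asked whether planar graphs have a finite rhythm threshold, and this follows from the work of Dujmovi\'c, Esperet, Joret, Walczak and Wood~\cite{dejww}. None of these results improves the lower bound in~\eqref{eq:old}.

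That lower bound can be obtained from blocks of length one and two. If the girth exceeds $2k$, then the edges inside a colour class form a forest, and so do the edges between two colour classes. With $q$ colours and $n$ vertices, this leaves room for fewer than $qn$ edges. Such short blocks cannot give much more for all graphs of large girth. For even $\Delta\geq4$, some $\Delta$-regular graphs have a proper colouring with $\Delta/2+2$ colours and no bicoloured path on four vertices~\cite{sa}, and these colourings lift to covers of arbitrarily large girth.

By working with long blocks we obtain the optimal lower bound.

\begin{thm}\label{thm:main}
For all integers $\Delta\geq2$ and $k\geq2$, there exists $g=g(\Delta,k)$ such that every graph $G$ with average degree at least $\Delta$ and girth at least $g$ satisfies
$$
\pi_k(G)\geq\Delta\qquad\text{and}\qquad\pi'_k(G)\geq\Delta\;.
$$
\end{thm}

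Our argument bears some resemblance to the proof by Cai, Perarnau, Reed and Watts~\cite{cprw} that graphs of large girth have acyclic edge colourings with $(1+\eps)\Delta+O(1)$ colours. They follow the paths that are compatible with a pair of colours and count the free edges on them. The girth makes these paths unfold as a tree, and bicoloured cycles can be avoided because the tree branches at a rate smaller than the number of available colours. We work on the other side of the threshold. We follow the walks that are compatible with a long word, and show that they have many free steps as soon as the branching rate $\Delta-1$ reaches the number of colours. At a free step a walk can turn around and read the word backwards along a new edge. The main difficulty is to turn many times at the same two positions of the word. The girth then guarantees that the resulting periodic walk is a path. The iterative colouring procedure of~\cite{cprw} is not used.

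Three ingredients are borrowed. Comparing the number of walks with the number of words, in order to find different walks with the same colours, is classical in symbolic dynamics~\cite[Chapter~8]{lm}. We handle irregular graphs with the random walk and the convexity argument of Alon, Hoory and Linial~\cite{ahl}. Finally, we twice use the energy increment principle, that a bounded monotone quantity is almost constant at some scale (see~\cite{tao}).

A direct application of Rosenfeld's method gives the matching upper bound.

\begin{prop}\label{prop:upper}
Let $\Delta\geq2$ and $k\geq6\Delta\log\Delta+8\Delta$, and let $G$ have maximum degree at most $\Delta$. If every vertex (respectively, edge) of $G$ has a list of $\Delta$ colours, then $G$ has a $k$-nonrepetitive vertex (respectively, edge) colouring from these lists.
\end{prop}

Since there are $\Delta$-regular graphs of arbitrarily large girth~\cite{es}, the two statements determine the rhythm threshold.

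\begin{cor}\label{cor:threshold}
For every $\Delta\geq2$,
$$
t(\Delta)=\Delta\;.
$$
Moreover, if $k\geq6\Delta\log\Delta+8\Delta$, then every $\Delta$-regular graph $G$ with girth at least $g(\Delta,k)$ has $\pi_k(G)=\pi'_k(G)=\Delta$, and the same is true for the list versions of both parameters.
\end{cor}

The girth in Theorem~\ref{thm:main} has to grow with $k$, because one colour is enough for a graph with fewer than $k$ vertices. Our proof gives $g=\exp\exp(\Delta^{O(k^2)})$, and we have not tried to optimise this. We do not determine the least $k$ for which $\Delta$ colours are enough.

\section{Reduction to zigzags}\label{sec:zigzag}

\noindent In this section we describe the structure that will produce a $k$-repetition. Vertex colourings and edge colourings are treated together. All graphs are finite and simple.

An \textit{arc} is an ordered pair $(u,v)$ of adjacent vertices, with \textit{tail} $u$ and \textit{head} $v$. By a \textit{walk} we always mean a non-backtracking one: a sequence of arcs in which each arc starts at the head of the previous one and is not its reverse. If $G$ has girth at least $g$, then every walk with fewer than $g$ arcs is a path.

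A \textit{zigzag} of order $r$ and width $\ell\geq1$ is a sequence of walks $\sigma_1,\dots,\sigma_r$, each with $\ell$ arcs, such that
\begin{enumerate}[({Z}.1)]
\item all the walks have the same sequence of colours (on their $\ell+1$ vertices or on their $\ell$ edges, according to the type of colouring),
\item for odd $s<r$, the last arcs of $\sigma_s$ and $\sigma_{s+1}$ are different and have the same head, and
\item for even $s<r$, the first arcs of $\sigma_s$ and $\sigma_{s+1}$ are different and have the same tail.
\end{enumerate}
For a proper vertex colouring, a zigzag of width $1$ is just a bicoloured walk.

\begin{prop}\label{prop:zigzag}
If a coloured graph has girth greater than $2k\ell$ and contains a zigzag of order $2k$ and width $\ell$, then the colouring is not $k$-nonrepetitive.
\end{prop}
\begin{proof}
Traverse $\sigma_1$ forwards, $\sigma_2$ backwards, $\sigma_3$ forwards, and so on. By (Z.2) and (Z.3), this is a walk with $2k\ell$ arcs. By the girth condition, it is a path. By (Z.1), its sequence of colours has period $2\ell$. Hence its $2k\ell$ edges, or its first $2k\ell$ vertices, are coloured with a $k$-repetition.
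\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\noindent In this section we set up the notation and state three lemmas that imply the theorem.

If $\Delta=2$ and $g>k$, then $G$ contains a cycle and hence a path with $k$ edges, so one colour is not enough. Thus we assume that $\Delta\geq3$, and we write $b:=\Delta-1$. Deleting a vertex of degree at most $1$ keeps the average degree at least $\Delta$, so we may also assume that $G$ has minimum degree at least $2$. Until the end of Section~\ref{sec:core}, $G$ is such a graph, its girth is greater than $k$, and it has a $k$-nonrepetitive colouring, of its vertices or of its edges, from a set of $b$ colours. We will find a zigzag of order $2k$ whose width is bounded in terms of $\Delta$ and $k$. Logarithms are natural.

The \textit{label} of an arc $(u,v)$ is the colour of $v$ in the case of vertex colourings, and the colour of $uv$ in the case of edge colourings. Since the girth is greater than $k$, no walk has $k$ consecutive arcs with the same label.

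For an integer $N$ to be chosen later, let $\xi_1,\dots,\xi_N$ be the following random walk. The arc $\xi_1$ is uniform among all arcs. Given $\xi_1,\dots,\xi_i$, let $v_i$ be the head of $\xi_i$ and choose $\xi_{i+1}$ uniformly among the $\deg(v_i)-1$ arcs that continue the walk. The transition matrix is doubly stochastic, so this Markov chain is stationary. Read backwards it behaves in the same way: given $\xi_{i+1},\dots,\xi_N$, the arc $\xi_i$ is uniform among the $\deg(v_i)-1$ arcs that can precede $\xi_{i+1}$.

Let $W_i$ be the label of $\xi_i$ and call $W:=(W_1,\dots,W_N)$ the \textit{word} of the walk. We write $\xi_{\leq m}:=(\xi_1,\dots,\xi_m)$ and $\xi_{\geq m}:=(\xi_m,\dots,\xi_N)$. The event that $W$ is a given word is the intersection of an event determined by $\xi_{\leq m}$ and an event determined by $\xi_{\geq m}$. Therefore, for every $m$,
\begin{equation}\label{eq:markov}
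\text{$\xi_{\leq m}$ and $\xi_{\geq m}$ are conditionally independent given $(W,\xi_m)$.}
\end{equation}

For $1\leq i<N$, let $A_i$ be the event that the value taken by $\xi_{i+1}$ has conditional probability at most $3/4$ given $(W,\xi_{\leq i})$. Let $B_i$ be the event that the value taken by $\xi_i$ has conditional probability at most $3/4$ given $(W,\xi_{\geq i+1})$. We say that time $i$ is \textit{forward free} if $A_i$ holds, and \textit{backward free} if $B_i$ holds.

The first lemma finds free times of both kinds all along the walk. It is the only place where the number of colours matters.

\begin{lem}\label{lem:free}
There exists $\delta=\delta(\Delta,k)\in(0,1)$ such that for every integer $M\geq3$ there exists $N_0=N_0(\Delta,k,M)$ with the following property. There is a positive integer $T$ with $MT\leq N_0$ such that, for $N:=MT$,
\begin{enumerate}
\item[(A)] for every $1\leq a\leq M-2$, the interval $I_a:=\{aT,\dots,(a+1)T-1\}$ contains times $i_a$ and $j_a$ with $\p{A_{i_a}\cap B_{j_a}}\geq\delta$.
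\end{enumerate}
\end{lem}

We now define the operators that turn a walk around. Let $\Omega$ be the finite set of walks with $N$ arcs, with the probability measure above. For real functions on $\Omega$ we write $\ip{f}{h}:=\E{fh}$, $\|f\|_2:=\ip ff^{1/2}$ and $\|f\|_1:=\E{|f|}$.

Given $\omega\in\Omega$, let $\omega'$ be a random walk conditioned on having the same word and the same first $i$ arcs as $\omega$. Let $\omega''$ be a random walk conditioned on having the same word and the same last $N-j$ arcs as $\omega$. Define
$$
(D_if)(\omega):=\E{f(\omega')\,\ind\{\omega'_{i+1}\neq\omega_{i+1}\}}\;,\qquad
(D'_jf)(\omega):=\E{f(\omega'')\,\ind\{\omega''_{j}\neq\omega_{j}\}}\;.
$$
When $\omega$ is random, the pairs $(\omega,\omega')$ and $(\omega,\omega'')$ are exchangeable. The following facts are immediate from this and from the definitions.
\begin{enumerate}[({D}.1)]
\item $D_i$ and $D'_j$ are self-adjoint, and they map functions with values in $[0,1]$ to functions with values in $[0,1]$. In particular, they increase neither $\|\cdot\|_1$ nor $\|\cdot\|_2$.
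\item $D_i1\geq1/4$ on $A_i$, and $D'_j1\geq1/4$ on $B_j$.
\item $D_if$ is a function of $(W,\xi_{\leq i+1})$, and $D'_jf$ is a function of $(W,\xi_{\geq j})$.
\item $D_i(fh)=h\,D_if$ if $h$ is a function of $(W,\xi_{\leq i})$, and $D'_j(fh)=f\,D'_jh$ if $f$ is a function of $(W,\xi_{\geq j+1})$.
\end{enumerate}

Let $\eta:=\delta^2/20$. For $1\leq m\leq N$, define
\begin{align*}
\Phi_i(m)&:=\max\big\{\ip{f}{D_if}-\eta\|f\|_2^2:\ f\text{ is a function of }(W,\xi_{\geq m})\text{ with values in }[0,1]\big\}\;,\\
\Phi'_j(m)&:=\max\big\{\ip{h}{D'_jh}-\eta\|h\|_2^2:\ h\text{ is a function of }(W,\xi_{\leq m})\text{ with values in }[0,1]\big\}\;.
\end{align*}
The maxima exist by compactness and lie in $[0,1]$. Note that $\Phi_i$ is non-increasing and $\Phi'_j$ is non-decreasing.

The second lemma selects the two times at which the zigzag will turn, and a time between them.

\begin{lem}\label{lem:times}
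For every $\gamma>0$ there exists $M=M(\delta,\gamma)\geq3$ such that, if (A) holds, then there are times $i<m<j$ with
\begin{enumerate}[({B}.1)]
\item $\p{A_i\cap B_j}\geq10\eta$,
\item $\Phi_i(m)-\Phi_i(j+1)\leq\gamma$, and
\item $\Phi'_j(m)-\Phi'_j(i)\leq\gamma$.
\end{enumerate}
\end{lem}

The third lemma is the main step.

\begin{lem}\label{lem:core}
There exists $\gamma=\gamma(\delta,k)>0$ such that, if $i<m<j$ satisfy (B.1)--(B.3), then $G$ contains a zigzag of order $2k$ and width $j-i$.
\end{lem}

We end this section with an informal explanation of the role of $\Phi_i$ and $\Phi'_j$. Turning at time $i$ and turning at time $j$ define two symmetric relations on the walks with a given word, and we need a long sequence that alternates between them. Two arbitrary symmetric relations need not have one, even if both are large. It would be enough to find a nonempty set in which every element has a neighbour under each relation. A function $f$ that attains $\Phi_i(j+1)$ is a fractional version of such a set for the turn at $i$ alone, and it is not affected by turning at $j$. A function $h$ that attains $\Phi'_j(i)$ has the opposite properties. Conditions (B.2) and (B.3) force both functions to be almost determined by the word and the middle arc $\xi_m$, and then their product works for both turns.

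The three lemmas are proved in Sections~\ref{sec:free}, \ref{sec:times} and~\ref{sec:core}, and Proposition~\ref{prop:upper} in Section~\ref{sec:upper}.

\section{Proof of Lemma~\ref{lem:free}}\label{sec:free}

\noindent There are exponentially fewer words than walks, so a word cannot predict almost all the steps of its walk. To use this inside one interval, we first choose a scale at which distant letters hardly affect the prediction.

Let $\alpha:=b^{-k}/k$ and let $H(x):=-x\log x-(1-x)\log(1-x)$. Fix $\eps=\eps(\Delta,k)\in(0,1/4]$ such that $1/\eps$ is an integer and
\begin{equation}\label{eq:eps}
4\eps+3\eps\log b+H(2\eps)\leq\frac{\alpha}{4}\;.
\end{equation}
We prove the lemma with $\delta:=\alpha\eps^2/18$.

\subsection{The choice of scale}

For an arc $x$ and an integer $s\geq1$, let
$$
p_i^{s}(x):=\p{\xi_{i+1}=x\mid\xi_i,W_{i+1},\dots,W_{i+s}}\qquad\text{and}\qquad Q(s):=\E{\sum_xp_i^s(x)^2}\;,
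$$
in a random walk with at least $i+s$ arcs. By stationarity, $Q(s)\in[0,1]$ depends neither on $i$ nor on the length of the walk. For each $x$, the sequence $p_i^s(x)$ is a martingale in $s$. Hence, for $s\leq s'$,
\begin{equation}\label{eq:martingale}
\E{\sum_x\big(p_i^{s'}(x)-p_i^s(x)\big)^2}=Q(s')-Q(s)\;.
\end{equation}
In particular, $Q$ is non-decreasing. Define $Q'(s)$ in the same way from the conditional distribution of $\xi_i$ given $\xi_{i+1},W_{i-s+1},\dots,W_i$.

Let $S_0:=\lceil(2/\alpha)\log(144/\alpha)\rceil$, $S_r:=(M/\eps)^rS_0$ and $r_0:=\lceil2304/(\alpha\eps)\rceil$. Set $N_0:=S_{r_0}$. Since $Q+Q'$ takes values in $[0,2]$, there is $r<r_0$ such that it increases by at most $2/r_0$ between $S_r$ and $S_{r+1}$. Put $S:=S_r$, $T:=S/\eps$ and $N:=MT=S_{r+1}\leq N_0$. Then
\begin{equation}\label{eq:scale}
Q(N)-Q(S)\leq\frac{\alpha\eps}{1152}\qquad\text{and}\qquad Q'(N)-Q'(S)\leq\frac{\alpha\eps}{1152}\;.
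\end{equation}
For the rest of the section, fix $1\leq a\leq M-2$ and write $I:=I_a$. Every $i\in I$ satisfies $S\leq i\leq N-S$.

\subsection{The degrees along the walk}

For a vertex $v$, let
$$
y(v):=\log b+\frac{\Delta}{b}\left(1-\frac{\Delta}{\deg(v)}\right).
$$
The function $x\mapsto\log(1/x-1)$ is convex on $(0,1/2]$, and $y(v)$ is the value at $1/\deg(v)$ of its tangent at $1/\Delta$. Thus
\begin{equation}\label{eq:y}
y(v)\leq\log(\deg(v)-1)\qquad\text{and}\qquad y(v)\leq\log b+2\;.
\end{equation}
The vertex $v_i$ is distributed proportionally to the degrees, so $\E{1/\deg(v_i)}=|V(G)|/(2|E(G)|)\leq1/\Delta$. It follows that $\E{y(v_i)}\geq\log b$.

Call the walk \textit{heavy} if $\frac1T\sum_{i\in I}y(v_i)\geq\log b-\alpha/4$. (If $G$ is $\Delta$-regular, every walk is heavy.) The variable $\log b+2-\frac1T\sum_{i\in I}y(v_i)$ is non-negative and has mean at most $2$. By Markov's inequality,
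\begin{equation}\label{eq:heavy}
\p{\text{the walk is heavy}}\geq1-\frac{2}{2+\alpha/4}\geq\frac{\alpha}{9}\;.
\end{equation}

\subsection{The number of free times}

\begin{claim}
The probability that the walk is heavy and fewer than $\eps T$ times in $I$ are forward free is at most $\alpha/36$. The same holds for backward free times.
\end{claim}
\begin{proof}
Call $i\in I$ \textit{surprising} if $p_i^S(\xi_{i+1})\leq1/2$. We first bound the probability that the walk is heavy and has fewer than $2\eps T$ surprising times.

Let $w$ be a possible value of $(W_{aT+1},\dots,W_{(a+1)T+S-1})$ and let $U\subseteq I$ have size less than $2\eps T$. Suppose that the walk has these labels and that $U$ is its set of surprising times. A probability distribution has at most one atom of mass greater than $1/2$. Hence, for every $i\in I\setminus U$, we have $\xi_{i+1}=\varphi_{w,i}(\xi_i)$, where $\varphi_{w,i}$ is a map on the arcs that depends only on $w$ and $i$. Let $F_{w,U}$ be the event that all these equalities hold, whatever the labels of the walk are.

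Given $\xi_{\leq i}$, the variable $(\deg(v_i)-1)\ind\{\xi_{i+1}=\varphi_{w,i}(\xi_i)\}$ has mean at most $1$. By successive conditioning,
$$
\E{\ind_{F_{w,U}}\prod_{i\in I\setminus U}(\deg(v_i)-1)}\leq1\;.
$$
If the walk is heavy, then by~\eqref{eq:y} the logarithm of the product is at least $T(\log b-\alpha/4)-2\eps T(\log b+2)$. Therefore
$$
\p{F_{w,U}\text{ holds and the walk is heavy}}\leq b^{-(1-2\eps)T}\,\expo^{(\alpha/4+4\eps)T}\;.
$$
There are at most $\expo^{H(2\eps)T}$ choices for $U$. The word $w$ has length between $T$ and $(1+\eps)T$, and it has no $k$ consecutive equal letters. So the number of choices for $w$ is at most
$$
b^{(1+\eps)T}(1-b^{-k})^{\lfloor T/k\rfloor}\leq2\,b^{(1+\eps)T}\expo^{-\alpha T}\;.
$$
By the union bound, \eqref{eq:eps} and $T\geq S_0$, the walk is heavy and has fewer than $2\eps T$ surprising times with probability at most
$$
2\exp\left\{-\left(\frac{3\alpha}{4}-4\eps-3\eps\log b-H(2\eps)\right)T\right\}\leq2\expo^{-\alpha T/2}\leq\frac{\alpha}{72}\;.
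$$

Next we compare surprising times with forward free times. By the Markov property, the conditional distribution of $\xi_{i+1}$ given $(W,\xi_{\leq i})$ is $p_i^{N-i}$. If $i$ is surprising but not forward free, then $p_i^{N-i}(\xi_{i+1})-p_i^S(\xi_{i+1})\geq1/4$. By~\eqref{eq:martingale} and~\eqref{eq:scale}, this has probability at most $16\alpha\eps/1152=\alpha\eps/72$. By Markov's inequality, the probability that $I$ contains at least $\eps T$ such times is at most $\alpha/72$. Adding the two bounds proves the first statement.

The second statement follows from the same argument applied to the chain read backwards, with $Q'$ in place of $Q$.
\end{proof}

By~\eqref{eq:heavy} and the claim, with probability at least $\alpha/18$ the interval $I$ contains at least $\eps T$ forward free times and at least $\eps T$ backward free times. Hence
$$
\sum_{i\in I}\sum_{j\in I}\p{A_i\cap B_j}\geq\frac{\alpha}{18}\,\eps^2T^2=\delta T^2\;,
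$$
and one of the $T^2$ terms is at least $\delta$. This proves Lemma~\ref{lem:free}.\qed

\section{Proof of Lemma~\ref{lem:times}}\label{sec:times}

\noindent In this section we only use that $\Phi_i$ and $\Phi'_j$ are monotone and take values in $[0,1]$.

\begin{proof}[Proof of Lemma~\ref{lem:times}]
Let $r$ be the least integer greater than $\max\{1/\gamma,2/\delta^2\}$. By Ramsey's theorem, we can choose $M$ so that, whenever the triples of $\{1,\dots,M-2\}$ are split into three classes, some $2r+1$ elements have all their triples in one class.

Let $i_a$ and $j_a$ be as in (A), and write $E_a:=A_{i_a}\cap B_{j_a}$. For a triple $a<c<e$, consider the following inequalities:
\begin{enumerate}[(i)]
\item $\p{E_a\cap E_e}\geq\delta^2/2$,
\item $\Phi_{i_a}(cT)-\Phi_{i_a}((e+1)T)\leq\gamma$,
\item $\Phi'_{j_e}(cT)-\Phi'_{j_e}(aT)\leq\gamma$.
\end{enumerate}
Suppose that some triple satisfies all three, and set $i:=i_a$, $m:=cT$ and $j:=j_e$. Then $aT\leq i<m<j<(e+1)T$. Since $E_a\cap E_e\subseteq A_i\cap B_j$ and $\delta^2/2=10\eta$, property (B.1) follows from (i). Properties (B.2) and (B.3) follow from (ii) and (iii) by monotonicity.

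Otherwise, there are $a_0<a_1<\dots<a_{2r}$ such that the same inequality fails for all their triples. We show that this is impossible.

If (i) fails, then any two of the $r$ events $E_{a_2},E_{a_4},\dots,E_{a_{2r}}$ hold simultaneously with probability less than $\delta^2/2$. Let $X$ be the number of these events that hold. Then
$$
r^2\delta^2\leq\E{X}^2\leq\E{X^2}\leq r+\frac{r^2\delta^2}{2}\;,
$$
so $r\leq2/\delta^2$, a contradiction.

If (ii) fails, consider the triples $(a_0,a_{2s-1},a_{2s})$ for $1\leq s\leq r$. The function $\Phi_{i_{a_0}}$ drops by more than $\gamma$ on each of the intervals $[a_{2s-1}T,(a_{2s}+1)T]$. These intervals have disjoint interiors, so $r\gamma<1$, a contradiction.

If (iii) fails, consider the triples $(a_{s-1},a_s,a_{2r})$ for $1\leq s\leq r$. The function $\Phi'_{j_{a_{2r}}}$ rises by more than $\gamma$ on each of the intervals $[a_{s-1}T,a_sT]$, and again $r\gamma<1$.
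\end{proof}

\section{Proof of Lemma~\ref{lem:core}}\label{sec:core}

\noindent Set
$$
r:=2k+1\;,\qquad\theta:=\frac{\eta^{r+1}}{4r}\;,\qquad\gamma:=\frac{\eta^2\theta^2}{2}\;,
$$
and let $i<m<j$ satisfy (B.1)--(B.3). Let $\Pi$ denote conditional expectation given $(W,\xi_m)$. Let $f$ attain the maximum $\Phi_i(j+1)$ and let $h$ attain the maximum $\Phi'_j(i)$. Thus $f$ is a function of $(W,\xi_{\geq j+1})$ and $h$ is a function of $(W,\xi_{\leq i})$. We first replace them by functions of $(W,\xi_m)$, then we study their product, and finally we build the zigzag.

\subsection{Moving to the middle arc}

Define
$$
\tilde f:=\min\{1,\eta^{-1}\Pi D_if\}\qquad\text{and}\qquad\tilde h:=\min\{1,\eta^{-1}\Pi D'_jh\}\;.
$$
These are functions of $(W,\xi_m)$ with values in $[0,1]$.

\begin{claim}
We have $\|\tilde f-f\|_2\leq\theta$ and $\|\tilde h-h\|_2\leq\theta$.
\end{claim}
\begin{proof}
Let $z:=\tilde f-f$, which is a function of $(W,\xi_{\geq m})$. At every point of $\Omega$,
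$$
(\eta^{-1}\Pi D_if-f)\,z\geq z^2\;.
$$
Indeed, equality holds where $\eta^{-1}\Pi D_if\leq1$, and elsewhere the first factor is at least $1-f=z\geq0$. By (D.3), $D_if$ is a function of $(W,\xi_{\leq m})$. So~\eqref{eq:markov} gives $\ip{D_if}{z}=\ip{\Pi D_if}{z}$, and hence
$$
\ip{D_if-\eta f}{z}\geq\eta\|z\|_2^2\;.
$$
The function $f+\frac\eta2z$ is a convex combination of $f$ and $\tilde f$, so it is allowed in the definition of $\Phi_i(m)$. Expanding the quadratic form and using (D.1), we obtain
\begin{align*}
\Phi_i(m)-\Phi_i(j+1)&\geq\eta\ip{D_if-\eta f}{z}+\frac{\eta^2}{4}\Big(\ip{z}{D_iz}-\eta\|z\|_2^2\Big)\\
&\geq\eta^2\|z\|_2^2-\frac{\eta^2}{2}\|z\|_2^2=\frac{\eta^2}{2}\|z\|_2^2\;.
\end{align*}
By (B.2), $\|z\|_2^2\leq2\gamma/\eta^2=\theta^2$.

For the second inequality, note that $\tilde h-h$ is a function of $(W,\xi_{\leq m})$ and that $D'_jh$ is a function of $(W,\xi_{\geq m})$. The same computation applies, with (B.3) in place of (B.2).
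\end{proof}

\subsection{One function for both turns}

Let $u:=\tilde f\tilde h$. All four functions take values in $[0,1]$, so the claim gives
\begin{equation}\label{eq:close}
\|u-fh\|_1\leq2\theta\;.
\end{equation}

We first check that $u$ is not too small. The constant function $1$ is allowed in the definition of $\Phi_i(j+1)$, and therefore
$$
\ip{f}{D_i1}\geq\ip{f}{D_if}\geq\Phi_i(j+1)\geq\ip{1}{D_i1}-\eta\;.
$$
That is, $\ip{1-f}{D_i1}\leq\eta$. By (D.2), $\E{(1-f)\ind_{A_i}}\leq4\eta$. In the same way, $\E{(1-h)\ind_{B_j}}\leq4\eta$. Since $fh\geq1-(1-f)-(1-h)$, property (B.1) yields
$$
\E{fh}\geq\E{fh\,\ind_{A_i\cap B_j}}\geq10\eta-4\eta-4\eta=2\eta\;.
$$
By~\eqref{eq:close}, it follows that
\begin{equation}\label{eq:mass}
\E{u}\geq2\eta-2\theta\geq\eta\;.
\end{equation}

Now consider the operators $L:=\Pi D_i$ and $R:=\Pi D'_j$ on the functions of $(W,\xi_m)$. Both preserve non-negativity, and neither increases $\|\cdot\|_1$. By (D.4) we have $D_i(fh)=h\,D_if$. Using~\eqref{eq:close}, the claim and $0\leq D_if\leq1$,
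$$
\|D_iu-\tilde h\,D_if\|_1\leq\|D_i(u-fh)\|_1+\|(h-\tilde h)D_if\|_1\leq3\theta\;.
$$
Moreover, $\Pi(\tilde h\,D_if)=\tilde h\,\Pi D_if\geq\eta\tilde h\tilde f=\eta u$. The same reasoning applies to $D'_j$, starting from $D'_j(fh)=f\,D'_jh$. Writing $x^+:=\max\{x,0\}$, we conclude that
\begin{equation}\label{eq:both}
\|(\eta u-Lu)^+\|_1\leq3\theta\qquad\text{and}\qquad\|(\eta u-Ru)^+\|_1\leq3\theta\;.
\end{equation}

It follows by induction that every product $K$ of $s$ operators from $\{L,R\}$ satisfies $\|(\eta^su-Ku)^+\|_1\leq3s\theta$. Indeed,
$$
\eta^{s+1}u-LKu=\eta^s(\eta u-Lu)+L(\eta^su-Ku)\leq(\eta u-Lu)^++L\big((\eta^su-Ku)^+\big)\;,
$$
and similarly for $R$. Take $K:=(LR)^kL$, which has $r$ factors. By~\eqref{eq:mass} and the choice of $\theta$,
\begin{equation}\label{eq:positive}
\E{(LR)^kLu}\geq\eta^{r+1}-3r\theta>0\;.
\end{equation}

\subsection{Building the zigzag}

By~\eqref{eq:positive}, the function $(LR)^kLu$ is positive at some value $(w,x_0)$ of $(W,\xi_m)$. Fix this word $w$.

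A \textit{left link} between arcs $x$ and $x'$ is a pair of walks in $\Omega$ with word $w$, whose $m$-th arcs are $x$ and $x'$, whose $i$-th arcs are equal and whose $(i+1)$-st arcs are different. A \textit{right link} is defined in the same way, except that the $(j+1)$-st arcs are equal and the $j$-th arcs are different. Let $\psi$ be a non-negative function of $(W,\xi_m)$. If $(L\psi)(w,x)>0$, then by the definition of $D_i$ there is a left link between $x$ and an arc $x'$ with $\psi(w,x')>0$. The same holds for $R$ and right links.

Applying this $2k+1$ times, we find arcs $x_1,\dots,x_{2k+1}$ and, for every $0\leq s\leq2k$, a link between $x_s$ and $x_{s+1}$. It is a left link when $s$ is even and a right link when $s$ is odd. Each index $1\leq s\leq2k$ belongs to one left link and one right link, and each of the two provides a walk whose $m$-th arc is $x_s$. Let $\sigma_s$ consist of the arcs in positions $i+1,\dots,m$ of the walk from the left link, followed by the arcs in positions $m+1,\dots,j$ of the walk from the right link.

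The two walks share their $m$-th arc, so $\sigma_s$ is a walk with $j-i$ arcs. Its labels are $w_{i+1},\dots,w_j$, and in the case of vertex colourings its first vertex has colour $w_i$. This gives (Z.1). The right links give (Z.2) and the left links give (Z.3). Hence $\sigma_1,\dots,\sigma_{2k}$ is a zigzag, which proves Lemma~\ref{lem:core}.\qed

\medskip

We can now put the lemmas together. Given $\Delta\geq3$ and $k$, take $\delta$ from Lemma~\ref{lem:free}, then $\gamma$ from Lemma~\ref{lem:core}, then $M$ from Lemma~\ref{lem:times}, and then $N_0$ from Lemma~\ref{lem:free}. All of them depend only on $\Delta$ and $k$. Let $g:=2kN_0+1$. Suppose that a graph with average degree at least $\Delta$ and girth at least $g$ has a $k$-nonrepetitive vertex or edge colouring with at most $\Delta-1$ colours. By the three lemmas, it contains a zigzag of order $2k$ and width less than $N_0$. This contradicts Proposition~\ref{prop:zigzag}, and Theorem~\ref{thm:main} follows.

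\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

\noindent We follow the counting method of~\cite{rosenfeld,ww}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Call the objects that are being coloured \textit{elements}, and let $b:=\Delta-1$ and $\beta:=\Delta-1/2$. For $\ell\geq2$, an edge lies in at most $\ell b^{\ell-1}$ paths with $\ell$ edges, and a vertex lies in at most $\ell\Delta b^{\ell-2}/2\leq\ell b^{\ell-1}$ paths with $\ell$ vertices.

For a set $X$ of elements, call a colouring of $X$ from the lists \textit{valid} if no path with all its elements in $X$ is coloured with a $k$-repetition. Let $c(X)$ be the number of valid colourings, so that $c(\emptyset)=1$. It is enough to show that
\begin{equation}\label{eq:count}
c(X)\geq\beta\,c(X\setminus\{x\})\qquad\text{for every }x\in X\;.
\end{equation}
We use induction on $|X|$.

There are $\Delta\,c(X\setminus\{x\})$ colourings of $X$ that are valid on $X\setminus\{x\}$. If one of them is not valid, then for some $s\geq1$ a path through $x$ with $ks$ elements is coloured with a $k$-repetition. Fix the path and one of its blocks that does not contain $x$, and let $Y$ be the set of the other $(k-1)s$ elements of the path. The colouring is determined by its restriction to $X\setminus Y$, which is valid. By the induction hypothesis, $c(X\setminus Y)\leq\beta^{1-(k-1)s}c(X\setminus\{x\})$. Thus, with $\rho:=b^k\beta^{1-k}$,
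$$
c(X)\geq\Big(\Delta-\sum_{s\geq1}ks\,b^{ks-1}\beta^{1-(k-1)s}\Big)c(X\setminus\{x\})=\Big(\Delta-\frac{k\beta}{b}\sum_{s\geq1}s\rho^s\Big)c(X\setminus\{x\})\;.
$$

Let $\lambda:=k/(2\Delta)\geq3\log\Delta+4$. Since $b/\beta\leq\expo^{-1/(2\Delta)}$, we have $\rho\leq\Delta\expo^{-\lambda}$, and so
$$
k\rho\leq2\Delta^2\lambda\expo^{-\lambda}\leq\frac{2(3\log\Delta+4)}{\expo^4\Delta}\leq\frac16\;.
$$
In particular $\rho\leq1/12$, which gives $\sum_{s\geq1}s\rho^s=\rho/(1-\rho)^2\leq2\rho$. As $\beta/b\leq3/2$, the quantity subtracted from $\Delta$ is at most $3k\rho\leq1/2$. This proves~\eqref{eq:count}.
\end{proof}

\end{document}
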